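\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{A power saving for the Tur\'an number of bipartite graphs\\ with small codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi and Alon, Krivelevich and Sudakov showed that $\ex(n,H)=O(n^{2-1/t})$ whenever $H$ is bipartite with degrees at most $t$ on one side. Conlon and Lee conjectured that the exponent can be lowered if $H$ has no $K_{t,t}$, and Sudakov and Tomon proved the bound $o(n^{2-1/t})$ for such $H$. We prove the Conlon--Lee conjecture for every $C_4$-free $H$ and every $t\geq 3$. For $t\geq 4$, we prove it under the weaker assumption that any two vertices on the side of bounded degree have at most $\lceil t/2\rceil$ common neighbors.
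\end{abstract}

\section{Introduction}

For a graph $H$, let $\ex(n,H)$ be the largest number of edges in an $n$-vertex graph with no copy of $H$. This function is known asymptotically when $H$ is not bipartite, but for most bipartite graphs even its exponent is unknown. K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} proved that $\ex(n,K_{s,t})=O(n^{2-1/t})$. The following generalization is due to F\"uredi \cite{F} and to Alon, Krivelevich and Sudakov \cite{AKS}.

\begin{theorem}
If $H$ is bipartite and the degrees in one of its vertex classes are at most $t$, then $\ex(n,H)=O(n^{2-1/t})$.
\end{theorem}

The bound is attained by $K_{s,t}$ for $s>(t-1)!$, see \cite{ARS}. Conlon and Lee \cite{CL} conjectured that complete bipartite subgraphs are the only reason for this exponent to be sharp.

\begin{conjecture}\label{conj}
If $H$ is a $K_{t,t}$-free bipartite graph and the degrees in one of its vertex classes are at most $t$, then $\ex(n,H)=O(n^{2-1/t-\mu})$ for some $\mu=\mu(H)>0$.
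\end{conjecture}

They proved the case $t=2$, and Janzer \cite{J} improved their value of $\mu$. For $t\geq 3$, Conlon, Janzer and Lee \cite{CJL} obtained the bound $o(n^{2-1/t})$ when $H$ is $C_4$-free. Using the hypergraph removal lemma, Sudakov and Tomon \cite{ST} extended it to all graphs in the conjecture.

\begin{theorem}\label{thm:ST}
Under the assumptions of Conjecture \ref{conj}, $\ex(n,H)=o(n^{2-1/t})$.
\end{theorem}

For $t\geq 3$, a power saving has been proved for several families with special structure. The \emph{subdivision} of a hypergraph is its vertex--edge incidence graph, and the \emph{$r$-fold subdivision} is obtained by first repeating each edge $r$ times. Conjecture \ref{conj} is known for subdivisions of $t$-partite $t$-uniform hypergraphs and of $K_{t+1}^{(t)}$ \cite{CL}, and for $(t-1)$-fold subdivisions of the former \cite{ST}. Janzer and Sudakov \cite{JS} proved it for a class of graphs with many reflection symmetries, including hypercubes and bipartite Kneser graphs. Conlon and Lee suggested subdivisions of linear hypergraphs, that is, $C_4$-free graphs, as a case to consider next. To our knowledge, $o(n^{2-1/t})$ has remained the best general bound there.

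We settle this case, and for $t\geq 4$ we allow larger intersections.

\begin{theorem}\label{thm:main}
Let $t\geq 3$ and $s=\min\{t-2,\lceil t/2\rceil\}$. Let $H$ be a bipartite graph with vertex classes $X$ and $Y$. Suppose that every vertex of $Y$ has degree at most $t$, and any two vertices of $Y$ have at most $s$ common neighbors. Then $\ex(n,H)=O(n^{2-1/t-\mu})$ for some $\mu=\mu(H)>0$.
\end{theorem}

Together with the case $t=2$ from \cite{CL}, this gives the following.

\begin{corollary}
For every $t\geq 2$, Conjecture \ref{conj} holds for all $C_4$-free graphs.
\end{corollary}

For example, the incidence graph of any Steiner triple system has extremal number $O(n^{5/3-\mu})$. Here $\mu$ must tend to $0$ as the system grows, by the probabilistic lower bound $\ex(n,H)=\Omega(n^{2-(v(H)-2)/(e(H)-1)})$.

We do not prove Conjecture \ref{conj} in full. Section \ref{sec:remarks} adds two further families, and for the remaining $K_{t,t}$-free graphs we do not improve Theorem \ref{thm:ST}.

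\section{The extremal number of graphs with small codegrees}

\subsection{Preliminaries}

We write $N(Z)$ for the common neighborhood of a set or tuple $Z$ of vertices. For a tuple $x$ and a set $S$ of indices, $x_S$ is the corresponding subtuple, and $x_{-S}$ consists of the other coordinates.

\medskip
\noindent\textbf{Asymptotic notation.}
Our objects are sequences indexed by $n$, which runs through an infinite set of integers. We fix a non-principal ultrafilter on this set. Limits are taken along the ultrafilter, and statements are meant to hold for a set of $n$ belonging to it. A \emph{constant} does not depend on $n$. We write $a\lesssim b$ if $a\leq n^{o(1)}b$, and call $a$ \emph{negligible} if $|a|\leq n^{-c}$ for some constant $c>0$. The ultrafilter only serves to give $\log_n a$ a limit in $[-\infty,\infty]$ for every $a\geq 0$. We use the following facts freely.
\begin{itemize}
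\item Every $a\geq 0$ is either negligible or satisfies $a\gtrsim 1$.
\item If $a\gtrsim n^{-\eta}$ for all sufficiently small constants $\eta>0$, then $a\gtrsim 1$.
\item A bound that holds for every sequence of choices of a vertex or of a bounded function holds uniformly in that choice, since we may make the worst choice for each $n$.
\end{itemize}

\noindent\textbf{Kernels.}
Let $\cX,\cY$ be finite sets equipped with measures. A \emph{kernel} $A:\cX\times\cY\to\mathbb{R}$ is also viewed as an operator from $L^2(\cY)$ to $L^2(\cX)$. Products that contain a transpose, such as $AB^T$, are operator products. All other products and powers are pointwise. We write $\|A\|_q$ for the $L^q$ norm and $\|A\|_{S_q}$ for the $\ell^q$ norm of the singular values. Thus $\|A\|_{S_2}=\|A\|_2$ and $\|A\|_{S_4}^2=\|AA^T\|_2$. If $A=\sum_i\sigma_iu_i\otimes w_i$ is a singular value decomposition, then $A_{\leq\tau}$ and $A_{>\tau}$ are the parts of the sum with $\sigma_i\leq\tau$ and $\sigma_i>\tau$. We write $P\preceq P'$ if $P'-P$ is positive semidefinite.

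By the Schur product theorem, pointwise products of positive semidefinite kernels are positive semidefinite. In particular, we have the following.

\begin{lemma}\label{lem:schur}
If $0\preceq P\preceq P'$ and $R\succeq 0$, then $\int P^jR\leq\int (P')^jR$ for every integer $j\geq 1$.
\end{lemma}

The \emph{Gram kernel} of $\phi:\cX\to\mathbb{R}^d$ is $(x,x')\mapsto\langle\phi(x),\phi(x')\rangle$.

\begin{lemma}\label{lem:holder}
Let $\phi:\cX\to\mathbb{R}^d$ and $\psi:\cY\to\mathbb{R}^d$ have Gram kernels $P$ and $P'$, and let $C(x,y)=\langle\phi(x),\psi(y)\rangle$. Then every kernel $A$ satisfies
\[
|\langle A,C\rangle|\leq\|A\|_{S_4}\|P\|_2^{1/2}\Big(\int|\psi|^2\Big)^{1/2}
\quad\text{and}\quad
|\langle A,C\rangle|\leq\|A\|_2\|P\|_2^{1/2}\|P'\|_2^{1/2}.
\]
\end{lemma}

\begin{proof}
View $\phi,\psi$ as operators $\Phi,\Psi$ defined on $\mathbb{R}^d$, so that $\langle A,C\rangle=\operatorname{tr}(A^T\Phi\Psi^T)$. Apply H\"older's inequality for Schatten norms with exponents $(4,4,2)$ and $(2,4,4)$.
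\end{proof}

The next lemma is our main tool. It says that, under suitable moment bounds, polynomially small singular values contribute almost nothing to the number of $4$-cycles.

\begin{lemma}\label{lem:gap}
Let $\cX,\cY$ have total mass $\lesssim 1$. Let $g:\cX\times\cY\to[0,n]$, and suppose that $f=gg^T$ and $f'=g^Tg$ satisfy $\|f\|_3,\|f'\|_3\lesssim 1$. Let $A=\sum_i\sigma_iu_i\otimes w_i$ be a kernel with $|A|\leq g$. Let $\lambda=n^{-a}$ for a constant $a>0$, let $J$ be a set of indices with $\sigma_i\leq\lambda$ for $i\in J$, and put $P=\sum_{i\in J}\sigma_i^2u_i\otimes u_i$. If
\[
\int f^2P^2\lesssim 1,
\]
then $\|P\|_2^2=\sum_{i\in J}\sigma_i^4$ is negligible.
\end{lemma}

\begin{proof}
If $|B|\leq g$, then $|BB^T|\leq f$ and $|B^TB|\leq f'$, so $\|B\|_{S_4}\lesssim 1$. In particular, $\int g\lesssim 1$. Suppose that $\delta=\sum_{i\in J}\sigma_i^4\gtrsim 1$.

Let $\phi_0(x)=(\sigma_iu_i(x))_{i\in J}$, $\psi_0(y)=(\sigma_i^2w_i(y))_{i\in J}$ and $C_0(x,y)=\langle\phi_0(x),\psi_0(y)\rangle$. The Gram kernel of $\phi_0$ is $P$, and
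\[
\int A(x,y)C_0(x,y)\,dx=|\psi_0(y)|^2\leq \rho(y):=\int f'(y,y')^2\,dy'.
\]
Since $\int\rho^{3/2}\lesssim 1$, there is $M\lesssim 1$ with $\int_{\rho>M}\rho\leq\delta/2$. Redefine $\psi_0(y)=0$ where $\rho(y)>M$, and change $C_0$ accordingly. Now $|\psi_0|^2\leq M$ and $\langle A,C_0\rangle\geq\delta/2$. The Gram kernel $P'$ of $\psi_0$ satisfies $|P'|\leq M$ and $\|P'\|_2^2\leq\sum_{i\in J}\sigma_i^8\lesssim\lambda^4$. Hence
\begin{equation}\label{eq:small}
\int (f')^2(P')^2\leq\|f'\|_3^2\|P'\|_6^2\lesssim\lambda^{4/3}.
\end{equation}

As $P\preceq AA^T$, Lemma \ref{lem:schur} gives $\int P^4\leq\int f^2P^2\lesssim 1$. The first inequality of Lemma \ref{lem:holder}, applied to $\phi_0\otimes\phi_0$ and $\psi_0\otimes\psi_0$, then gives $\int gC_0^2\lesssim 1$. Let $\theta=\delta/(4\int g)\gtrsim 1$ and $E=\{|C_0|\geq\theta\}$. We have $\int_Eg|C_0|\geq\delta/4$, so $\int_Eg\gtrsim 1$ by Cauchy--Schwarz.

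Call $\tau$ \emph{active} if some kernel $B$ with $|B|\leq g\one_E$ has $\|B_{\leq\tau}\|_{S_4}\gtrsim 1$. The choice $B=g\one_E$ shows that $\tau=n$ is active. On the other hand, no $\tau\leq 1/n$ is active, because
\[
\|B_{\leq\tau}\|_{S_4}^4\leq\tau^2\|g\|_2^2\lesssim\tau^2n.
\]
So we get a contradiction after a constant number of steps if we show that, whenever $\tau$ is active, so is $\tau'=\tau\lambda^{1/4}$.

Let $B$ show that $\tau$ is active, and write $B_{\leq\tau}=\sum_i\hat\sigma_i\hat u_i\otimes\hat w_i$. Let $\phi_1=(\hat\sigma_i\hat u_i)_i$ and $\psi_1=(\hat\sigma_i^2\hat w_i)_i$, with Gram kernels $P_1\preceq BB^T$ and $P_1'\preceq\tau^2B^TB$, and let $C_1=\langle\phi_1,\psi_1\rangle$. Define $\hat B=\theta B/C_0$ on $E$ and $\hat B=0$ elsewhere. Then $|\hat B|\leq g\one_E$ and
\[
\langle\hat B,C_0C_1\rangle=\theta\langle B,C_1\rangle=\theta\|B_{\leq\tau}\|_{S_4}^4\gtrsim 1.
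\]
The kernel $C_0C_1$ is the inner product of $\phi_0\otimes\phi_1$ and $\psi_0\otimes\psi_1$, whose Gram kernels are $PP_1$ and $P'P_1'$. By Lemma \ref{lem:schur} and \eqref{eq:small},
\[
\|PP_1\|_2^2\leq\int f^2P^2\lesssim 1,\qquad
\|P'P_1'\|_2^2\lesssim\tau^4\lambda^{4/3}.
\]
Also, $\int|\psi_0\otimes\psi_1|^2\leq M\|B\|_{S_4}^4\lesssim 1$ and $\|\hat B_{>\tau'}\|_2\leq\|\hat B\|_{S_4}^2/\tau'\lesssim 1/\tau'$. Applying the first inequality of Lemma \ref{lem:holder} to $\hat B_{\leq\tau'}$ and the second to $\hat B_{>\tau'}$, we obtain
\[
1\lesssim\|\hat B_{\leq\tau'}\|_{S_4}+\frac{\tau\lambda^{1/3}}{\tau'}=\|\hat B_{\leq\tau'}\|_{S_4}+\lambda^{1/12}.
\]
Therefore $\tau'$ is active.
\end{proof}

\subsection{Overview of the proof}

We may assume that $H$ is the subdivision of a $t$-uniform hypergraph $\cF$ on $k$ vertices. Let $G$ be an $H$-free bipartite graph with classes $U,V$ of size $n$ and with $n^{2-1/t-o(1)}$ edges. We want to find $n^{k-o(1)}$ tuples in $U^k$ in which every edge of $\cF$ has a common neighbor. Almost all of them then give copies of $H$.

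The tuples inside a single neighborhood have this property, but there are far too few of them. We spread them out by smoothing. Let $g$ be the normalized adjacency kernel of $G$, and consider
\[
\Theta(x_1,\dots,x_k)=\E_{v\in V}\prod_{i=1}^kg_{>\lambda}(x_i,v).
\]
First, we pass to a subgraph in which pairs of unusually large codegree are polynomially rare. This gives $\|\Theta\|_2=n^{o(1)}$. Next, Lemma \ref{lem:gap} shows that $\Theta$ is essentially the same function for all $\lambda=n^{-a}$ with $a$ small. Finally, we show that for any $t$ of the coordinates, replacing $g_{>\lambda}$ by $g$ cannot be detected by products of functions of $s$ variables. After this replacement, the function is supported on tuples in which these $t$ coordinates have a common neighbor. This lets us impose the edges of $\cF$ one at a time, while keeping an $n^{-o(1)}$ share of the $L^2$ norm of $\Theta$.

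Several ingredients have precedents. The counting of light sets comes from \cite{CL,J,CJL}, and the final removal of degenerate copies is as in \cite{CJL,ST}. The selection in Claim \ref{cl:pairs} is modeled on the argument of Erd\H{o}s and Rado \cite{ER}, and Claim \ref{cl:inherit} uses the Cauchy--Schwarz argument behind box norms \cite{G}. Lemma \ref{lem:gap} is related to densification \cite{CFZ} and to the use of pointwise powers of Gram matrices, as in \cite{A,JMTZ}. For sparse regularity under $4$-cycle or Schatten norm bounds, see \cite{CFSZ,P}.

\subsection{The proof of Theorem \ref{thm:main}}

By adding vertices of degree $0$ or $1$ to $X$, we may assume that $H$ is the subdivision of a $t$-uniform hypergraph $\cF$ on $[k]$, where $k>t$ is even. Its edges $S_1,\dots,S_m$ satisfy $|S_i\cap S_j|\leq s$ for $i\neq j$. Let $h=v(H)$ and $p=n^{-1/t}$, so that $np^t=1$.

Suppose that the theorem fails. Then, for an infinite sequence of $n$, there is an $H$-free bipartite graph $G$ with classes $U,V$ of size $n$ and $e(G)\gtrsim pn^2$. Give $U$ and $V$ the uniform probability measure. Let $g(x,v)=1/p$ if $xv\in E(G)$, and $g(x,v)=0$ otherwise. For a tuple $x$, write $g(x,v)=\prod_ig(x_i,v)$. Let
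\[
\kappa(i,j)=\E_{x\in U^i}\big(\E_vg(x,v)\big)^j
\]
be the normalized number of homomorphic copies of $K_{i,j}$.

Call a set or tuple of vertices from one class \emph{light} if it has fewer than $h$ common neighbors in $G$. Any $h$ vertices of one class contain a light $t$-set, as otherwise $H$ can be embedded greedily.

\begin{claim}\label{cl:moments}
Every $Z\subset U$ satisfies
\begin{equation}\label{eq:hereditary}
\sum_{v\in V}|N(v)\cap Z|^t=O(|Z|^t+n),
\end{equation}
and the same holds with $U$ and $V$ exchanged. Moreover, $\kappa(i,j)=O(1)$ for all $i,j\leq t$.
\end{claim}

\begin{proof}
The vertices $v$ with $|N(v)\cap Z|<h$ contribute $O(n)$. For any other $v$, at least a $\binom{h}{t}^{-1}$ proportion of the $t$-subsets of $N(v)\cap Z$ are light. Each light set is counted by fewer than $h$ vertices $v$, which proves \eqref{eq:hereditary}.

Let $a_j=\sum_{z\in V^j}|N(z)|^t$, with $a_0=n^t$. By \eqref{eq:hereditary}, $a_{j+1}=O(a_j+n^{j+1})$. Hence $\kappa(t,j)=a_j/n^t=O(1)$ for $j\leq t$. Finally, $\kappa(i,j)\leq\kappa(t,j)^{i/t}$ by H\"older's inequality.
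\end{proof}

Since $\kappa(t,1)$ and $\kappa(1,t)$ are bounded, only $O(D^{1-t}pn^2)$ edges meet a vertex of degree more than $Dpn$. Deleting these edges for a suitable $D\lesssim 1$, we may assume that all degrees are $\lesssim pn$. Next we control codegrees.

\begin{claim}\label{cl:pairs}
There are $K\lesssim 1$ and a subgraph $G'\subset G$ with $e(G')\gtrsim pn^2$ such that only a negligible proportion of the pairs in $V^2$ have more than $Kp^2n$ common neighbors in $G'$.
\end{claim}

\begin{proof}
Suppose not. For $i=0,\dots,h$, we construct a set $U_i\subset U$, a subgraph $G_i\subset G[U_i\cup V]$ with $e(G_i)\gtrsim pn^2$, and neighbors $v_1(x),\dots,v_i(x)$ of each $x\in U_i$, with the following properties.
\begin{enumerate}
\item[(a)] If $xv\in E(G_i)$, then $v_1(x),\dots,v_i(x),v$ are distinct, and no $t$ of them form a light set.
\item[(b)] Let $I\subset[i]$ with $|I|=j\leq t-2$, and let $z\in V^{t-j}$. The number of $x\in U_i\cap N(z)$ for which $(z,v_I(x))$ is light is $\lesssim p^{-j}$.
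\end{enumerate}
For $i=h$, property (a) gives a contradiction. We start with $U_0=U$ and $G_0=G$, where (b) holds by the definition of light.

Given $G_i$, call $(x,u,v)$ \emph{good} if $u,v$ are distinct neighbors of $x$ in $G_i$ and $(u,v,v_I(x))$ is not light for any $(t-2)$-set $I\subset[i]$. As $p^{-(t-2)}=p^2n$, property (b) gives $1\leq K\lesssim 1$ such that, for any $u\neq v$, all but at most $Kp^2n$ of their common neighbors in $G_i$ form a good triple with them. By our assumption, $\gtrsim n^2$ pairs of distinct vertices have more than $2Kp^2n$ common neighbors in $G_i$. So there are $\gtrsim p^2n^3$ good triples.

Since all degrees are $\lesssim pn$, averaging gives $\beta\gtrsim 1$ and a set $U_{i+1}\subset U_i$ of at least $\beta n$ vertices with the following property. For each $x\in U_{i+1}$, there are at least $\beta pn$ vertices $u$ such that $(x,u)$ extends to at least $\beta pn$ good triples. Let $v_{i+1}(x)$ be such a vertex $u$, chosen uniformly at random and independently for each $x$. Join $x$ to $v$ in $G_{i+1}$ if $(x,v_{i+1}(x),v)$ is good. Then $e(G_{i+1})\geq\beta^2pn^2$. Property (a) holds by goodness for the $t$-sets that contain both $v_{i+1}(x)$ and $v$, and by induction for the others.

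It remains to check (b) for $I=I'\cup\{i+1\}$. By (b) for $I'$, there are $\lesssim np^{-(j-1)}$ pairs $(x,u)$ with $x\in U_i\cap N(z,u)$ and $(z,u,v_{I'}(x))$ light. For each of them, $v_{i+1}(x)=u$ with probability at most $1/(\beta pn)$. Thus the number in (b) is a sum of independent indicators whose mean is at most some $R$, independent of $z$, with $p^{-j}\leq R\lesssim p^{-j}$. By Chernoff's inequality, it exceeds $6R$ with probability at most $2^{-1/p}$. A union bound over $I$ and $z$ finishes the proof.
\end{proof}

From now on, we replace $G$ by $G'$. Claim \ref{cl:moments} and the degree bound remain valid. Let $Q=g^Tg$, so that $Q(v,v')=|N(v,v')|/(p^2n)$. For some constant $b>0$, the set $\{Q>K\}$ has measure at most $n^{-b}$. Since $\|Q\|_3^3=\kappa(3,2)=O(1)$, H\"older's inequality gives
\begin{equation}\label{eq:tail}
\E[Q\one_{Q>K}]=O(n^{-2b/3}),\qquad\E[Q^2\one_{Q>K}]=O(n^{-b/3}).
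\end{equation}

Write $g=\sum_i\sigma_iu_i\otimes w_i$. By \eqref{eq:hereditary} with $Z=N(v)$, we have $\E_{v'}Q(v,v')^t\lesssim 1$ for every $v\in V$. Hence $\sum_i\sigma_i^4w_i(v)^2=\E_{v'}Q(v,v')^2\lesssim 1$. In the same way, $\sum_i\sigma_i^4u_i(x)^2\lesssim 1$ for every $x\in U$. Put $g_\lambda=g_{>\lambda}$ and $Q_\lambda=g_\lambda^Tg_\lambda$. By Cauchy--Schwarz, we have the pointwise bounds
\begin{equation}\label{eq:sup}
|g_\lambda|\lesssim\lambda^{-3},\qquad|Q_\lambda|\lesssim\lambda^{-2}.
\end{equation}

A \emph{level} is a number $\lambda=n^{-a}$, where $a$ is a constant with $0<a\leq b/(20k)$. Let $\lambda_*=n^{-b/(20k)}$ be the smallest level, and write $g_*=g_{\lambda_*}$ and $Q_*=Q_{\lambda_*}$. For $\omega:V\to[-1,1]$ and a tuple $\bl=(\lambda_1,\dots,\lambda_j)$ of levels with $j\leq k$, define a function on $U^j$ by
\[
F_{\omega,\bl}(x)=\E_v\,\omega(v)\prod_{i=1}^jg_{\lambda_i}(x_i,v).
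\]
Let $\Theta_\lambda$ be this function for $j=k$, $\omega=1$ and $\bl=(\lambda,\dots,\lambda)$, and let $\Theta=\Theta_{\lambda_*}$.

\begin{claim}\label{cl:levels}
We have $\|Q_*\|_{2k}\lesssim 1$, $\|F_{\omega,\bl}\|_2\lesssim 1$ and $\|\Theta\|_2\gtrsim 1$. Moreover, $\|F_{\omega,\bl}-F_{\omega,\bl'}\|_2$ is negligible for any two $j$-tuples of levels $\bl,\bl'$.
\end{claim}

\begin{proof}
As $0\preceq Q_*\preceq Q$, Lemma \ref{lem:schur}, \eqref{eq:tail} and \eqref{eq:sup} give
\[
\|Q_*\|_{2k}^{2k}\leq\E[Q_*^{2k-1}Q]\leq K\|Q_*\|_{2k}^{2k-1}+n^{o(1)}\lambda_*^{-4k}n^{-2b/3}.
\]
The last term is negligible, so $\|Q_*\|_{2k}\lesssim 1$. For every level $\lambda$, we have $0\preceq Q_\lambda\preceq Q_*$, and so $\|Q_\lambda\|_{2k}\lesssim 1$ as well. By H\"older's inequality,
\[
\|F_{\omega,\bl}\|_2^2=\E_{v,v'}\,\omega(v)\omega(v')\prod_iQ_{\lambda_i}(v,v')\lesssim 1.
\]
The largest singular value satisfies $\sigma_1\geq\E g\gtrsim 1$. Since $k$ is even, $\|\Theta\|_2^2=\E Q_*^k\geq\|Q_*\|_2^k\geq\sigma_1^{2k}\gtrsim 1$.

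Now let $P=Q_*-Q_\lambda=\sum_{\lambda_*<\sigma_i\leq\lambda}\sigma_i^2w_i\otimes w_i$. By \eqref{eq:tail} and \eqref{eq:sup},
\[
\E[Q^2P^2]\leq K^2\|Q\|_2^2+n^{o(1)}\lambda_*^{-4}n^{-b/3}\lesssim 1.
\]
As $\kappa(3,2)$ and $\kappa(2,3)$ are bounded, Lemma \ref{lem:gap} applies to $g^T$ and shows that $\|P\|_2$ is negligible. If we change one entry of $\bl$ from $\lambda_*$ to $\lambda$, then the squared $L^2$ norm of the change in $F_{\omega,\bl}$ is at most $\|P\|_2$ times a product of $j-1$ norms $\|Q_{\lambda_i}\|_{2k}$. This is negligible, and the last assertion follows by changing the entries one at a time.
\end{proof}

A \emph{$j$-product} is a product of $[-1,1]$-valued functions, each depending on at most $j$ coordinates. For $\Xi:U^\ell\times U^j\to\mathbb{R}$, define
\begin{align*}
\|\Xi\|_\square&=\E_z\max_\pi\E_x\,\Xi(z,x)\pi(x),\\
\|\Xi\|_G&=\E_{z,v}\,g(z,v)\max_\pi\E_x\,g(x,v)\Xi(z,x)\pi(x),
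\end{align*}
where $z\in U^\ell$, $x\in U^j$, and $\pi$ ranges over the $(j-1)$-products on $U^j$. The next claim says that a quasirandom function remains quasirandom inside neighborhoods. It is needed only when $s\geq 2$, and can be skipped for $C_4$-free $H$.

\begin{claim}\label{cl:inherit}
Let $t\geq 4$, $j\geq 2$, $\ell\geq 0$ and $\ell+2j\leq t+1$. If $\|\Xi\|_2\lesssim 1$ and $\|\Xi\|_G\gtrsim 1$, then $\|\Xi\|_\square\gtrsim 1$.
\end{claim}

\begin{proof}
Let $\pi_{z,v}$ attain the maximum in $\|\Xi\|_G$, and put
\[
W(z,x)=\E_v\,g(z,v)g(x,v)\pi_{z,v}(x).
\]
Then $\langle\Xi,W\rangle\gtrsim 1$ and $\|W\|_3^3\leq\kappa(\ell+j,3)=O(1)$. By H\"older's inequality,
\begin{equation}\label{eq:discard}
\text{a set of measure $\rho$ contributes $\lesssim\rho^{1/6}$ to $\langle\Xi,W\rangle$.}
\end{equation}
Set $\Xi$ to zero wherever $\E_{x_i}\Xi^2>M$ for some $i\leq j$. This multiplies each $\Xi(z,\cdot)$ by a $(j-1)$-product, so it does not increase $\|\Xi\|_\square$. By Markov's inequality and \eqref{eq:discard}, it preserves $\langle\Xi,W\rangle\gtrsim 1$ for a suitable $M\lesssim 1$. So we may assume that $\E_{x_i}\Xi^2\leq M$ everywhere, for all $i$. We now use induction on $j$.

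\emph{The case $j=2$.} Here $\ell\leq t-3$. For $z\in U^\ell$, let $\cY_z$ be $N(z)$, where $v$ has weight $g(z,v)/n$. View $g$ as a kernel on $U\times\cY_z$, and let $f_z,f_z'$ be the kernels $f,f'$ of Lemma \ref{lem:gap}. The mass of $\cY_z$, $\|f_z\|_4^4$ and $\|f_z'\|_3^3$ have averages $\kappa(\ell,1)$, $\kappa(\ell+2,4)$ and $\kappa(\ell+3,2)$ over $z$, all of which are bounded. By \eqref{eq:discard}, we may discard those $z$ for which one of the three exceeds a suitable $M'\lesssim 1$. Write $\Xi_z=\Xi(z,\cdot)$ and $W_z=W(z,\cdot)$. Each remaining $z$ has $|\langle\Xi_z,W_z\rangle|\leq\|\Xi_z\|_2\|f_z\|_2\lesssim 1$. Hence $\langle\Xi_z,W_z\rangle\gtrsim 1$ for a set of remaining $z$ of measure $\gtrsim 1$.

Fix such a $z$. Since $\pi_{z,v}$ is a $1$-product, $W_z=AB^T$ for some kernels $|A|,|B|\leq g$ on $U\times\cY_z$. Let $\lambda=n^{-a}$, where $a>0$ is any constant. For $P=A_{\leq\lambda}A_{\leq\lambda}^T$, Lemma \ref{lem:schur} gives $\int f_z^2P^2\leq\|f_z\|_4^4\lesssim 1$. So $\|A_{\leq\lambda}\|_{S_4}$ is negligible by Lemma \ref{lem:gap}, and therefore $\langle\Xi_z,A_{\leq\lambda}B^T\rangle$ is negligible. Also, $\|A_{>\lambda}B^T\|_{S_1}\lesssim\lambda^{-3}$. It follows that the largest singular value $\sigma$ of $\Xi_z$ satisfies $\sigma\gtrsim\lambda^3$. As $a$ is arbitrary, $\sigma\gtrsim 1$. The corresponding singular functions are bounded pointwise by $M^{1/2}/\sigma$, so $\Xi_z$ has inner product at least $\sigma^3/M\gtrsim 1$ with a $1$-product. Thus $\|\Xi\|_\square\gtrsim 1$.

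\emph{The case $j\geq 3$.} Write $x=(x_1,y)$, and let
\[
\Xi'((z,x_1,x_1'),y)=\Xi(z,x_1,y)\,\Xi(z,x_1',y).
\]
This function has parameters $(\ell+2,j-1)$, and $\|\Xi'\|_2\leq M$. The factors of $\pi_{z,v}$ that involve $x_1$ form a $(j-2)$-product in $y$. So Cauchy--Schwarz in $(z,v,y)$, with weight $g(z,v)g(y,v)$, gives
\[
\langle\Xi,W\rangle^2\leq\kappa(\ell+j-1,1)\,\|\Xi'\|_G.
\]
By induction, there are $(j-2)$-products $\pi_{z,x_1,x_1'}$ such that
\[
\E\;\Xi(z,x_1,y)\,\Xi(z,x_1',y)\,\pi_{z,x_1,x_1'}(y)\gtrsim 1.
\]
Replacing the second factor by zero where its absolute value exceeds $M''$ changes this average by at most $M^{3/2}/M''$. So the lower bound survives for a suitable $M''\lesssim 1$. For fixed $z$ and $x_1'$, the last two factors are then $M''$ times a $(j-1)$-product in $(x_1,y)$. Hence $\|\Xi\|_\square\gtrsim 1$.
\end{proof}

For $\omega:V\to[-1,1]$, define functions on $U^t$ by
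\[
F_\omega(x)=\E_v\,\omega(v)g(x,v),\qquad\widetilde F_\omega=F_{\omega,(\lambda_*,\dots,\lambda_*)}.
\]
Note that $F_\omega(x)=0$ unless $x$ has a common neighbor, and $\|F_\omega\|_2^2\leq\kappa(t,2)=O(1)$.

\begin{claim}\label{cl:replace}
There is a constant $c>0$ such that $|\langle F_\omega-\widetilde F_\omega,\pi\rangle|\leq n^{-c}$ for every $\omega$ and every $s$-product $\pi$ on $U^t$.
\end{claim}

\begin{proof}
It suffices to show that the inner product is negligible for each choice of $\omega$ and $\pi$. First, let $\pi(x)=\prod_i\pi_i(x_i)$ be a $1$-product. Put $\lambda_1=\lambda_*$ and $\lambda_{i+1}=\lambda_i^{1/(4t)}$. By Claim \ref{cl:levels}, $\langle\widetilde F_\omega,\pi\rangle$ differs negligibly from
\[
\E_v\,\omega(v)\prod_{i=1}^t(g_{\lambda_i}^T\pi_i)(v).
\]
Replace $g_{\lambda_i}$ by $g$ for $i=1,\dots,t$, in this order. In step $i$, the $i$-th factor changes by at most $\lambda_i$ in $L^2$. The earlier factors are $\lesssim 1$ in absolute value by the degree bound, and the later ones are $\lesssim\lambda_{i+1}^{-3}$ by \eqref{eq:sup}. So the error is $\lesssim\lambda_i\lambda_{i+1}^{-3t}=\lambda_i^{1/4}$, which is negligible. This settles the case of $1$-products.

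In general, $\pi=\prod_{T\in\mathcal{D}}\pi_T(x_T)$, where $|\pi_T|\leq 1$ and $\mathcal{D}$ is a family of subsets of $[t]$ of size at most $s$, closed under taking subsets. We use induction on $|\mathcal{D}|$. Let $T$ be a largest member, and let $j=|T|$. We may assume that $j\geq 2$, so $t\geq 4$ and $2j\leq t+1$. Let $\pi'$ be the product of the factors other than $\pi_T$, and define
\[
\Xi(x_T)=\E_{x_{-T}}\big[(F_\omega-\widetilde F_\omega)\pi'\big].
\]
It is enough to show that $\|\Xi\|_2$ is negligible. We know that $\|\Xi\|_2\lesssim 1$, and $\|\Xi\|_\square$ is negligible by induction. Claim \ref{cl:inherit}, with $\ell=0$, shows that $\|\Xi\|_G$ is negligible too. Now
\[
\|\Xi\|_2^2=\langle F_\omega\pi',\Xi\rangle-\langle\widetilde F_\omega\pi',\Xi\rangle,
\]
and $\pi'$ is a $(j-1)$-product in $x_T$ once $x_{-T}$ is fixed. By the degree bound, the first term has absolute value $\lesssim\|\Xi\|_G$. In the second term, Claim \ref{cl:levels} lets us replace $\lambda_*$ by any level $\lambda$ at a negligible cost. By \eqref{eq:sup}, the resulting term has absolute value $\lesssim\lambda^{-3t}\|\Xi\|_\square$. This is negligible if $\lambda=n^{-a}$ with $a$ small enough.
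\end{proof}

We are ready to impose the edges of $\cF$. For $0\leq i\leq m$, let $\Omega_i$ be the set of $x\in U^k$ such that each of $x_{S_1},\dots,x_{S_i}$ has a common neighbor.

\begin{claim}\label{cl:embed}
We have $\|\Theta\one_{\Omega_i}\|_2\gtrsim 1$ for every $i$. Consequently, $|\Omega_m|\gtrsim n^k$.
\end{claim}

\begin{proof}
The case $i=0$ is part of Claim \ref{cl:levels}. Assume the bound for $i$, and let $S=S_{i+1}$. With $c$ as in Claim \ref{cl:replace}, fix a level $\lambda'=n^{-a'}$ such that $6ka'<c$. Let $\lambda=n^{-a}$ be any level with $a\leq a'$, and define
\begin{align*}
F(x)&=\E_v\prod_{j\notin S}g_\lambda(x_j,v)\prod_{j\in S}g(x_j,v),\\
\widetilde F(x)&=\E_v\prod_{j\notin S}g_\lambda(x_j,v)\prod_{j\in S}g_*(x_j,v).
\end{align*}
Fix $x_{-S}$, and view all functions as functions of $x_S$. By \eqref{eq:sup}, $F-\widetilde F$ is a multiple of some $F_\omega-\widetilde F_\omega$, with coefficient $\lesssim\lambda^{-3k}$. Since $|S_j\cap S|\leq s$ for $j\leq i$, the function $\one_{\Omega_i}$ is an $s$-product. Hence $\Theta_{\lambda'}\one_{\Omega_i}$ is a multiple of an average of $s$-products, with coefficient $\lesssim(\lambda')^{-3k}$. Applying Claim \ref{cl:replace} and averaging over $x_{-S}$, we get
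\[
|\langle F-\widetilde F,\Theta_{\lambda'}\one_{\Omega_i}\rangle|\lesssim n^{6ka'-c},
\]
which is negligible. By Claim \ref{cl:levels}, both $\widetilde F$ and $\Theta_{\lambda'}$ differ negligibly from $\Theta$ in $L^2$, and $\|\Theta\|_2\lesssim 1$. So $\langle F,\Theta_{\lambda'}\one_{\Omega_i}\rangle$ differs negligibly from $\|\Theta\one_{\Omega_i}\|_2^2\gtrsim 1$. But $F$ vanishes unless $x_S$ has a common neighbor, and $\|F\|_2\lesssim\lambda^{-3k}$. Therefore
\[
1\lesssim\langle F,\Theta_{\lambda'}\one_{\Omega_{i+1}}\rangle\lesssim n^{3ka}\,\|\Theta_{\lambda'}\one_{\Omega_{i+1}}\|_2.
\]
The last norm does not depend on $a$, which can be arbitrarily small. So this norm is $\gtrsim 1$, and by Claim \ref{cl:levels} so is $\|\Theta\one_{\Omega_{i+1}}\|_2$.

Finally, every level $\lambda$ satisfies $\|\Theta_\lambda\one_{\Omega_m}\|_2\gtrsim 1$ and $|\Theta_\lambda|\lesssim\lambda^{-3k}$. Hence $|\Omega_m|\gtrsim\lambda^{6k}n^k$ for every level, which gives $|\Omega_m|\gtrsim n^k$.
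\end{proof}

Let $x\in U^k$ be uniformly random. Two of its coordinates coincide with probability $O(1/n)$. By the degree bound, some $t+1$ of its coordinates have a common neighbor with probability $\lesssim np^{t+1}=p$. Both probabilities are negligible, so some $x\in\Omega_m$ has neither property. For this $x$, the sets $N(x_{S_i})$ are nonempty and pairwise disjoint. Choosing one vertex from each gives a copy of $H$ in $G$. This contradiction proves Theorem \ref{thm:main}.

\section{Concluding remarks}\label{sec:remarks}

The proof extends to some graphs with larger codegrees. The \emph{$r$-blow-up} of a hypergraph replaces each vertex by $r$ copies, and each edge by all of its $r^t$ transversals.

\begin{theorem}
Conjecture \ref{conj} holds for the following graphs $H$.
\begin{enumerate}
\item[(i)] For $t\geq 3$, the subdivision of any blow-up of a $t$-uniform hypergraph $\cF$ whose edges pairwise share at most $\min\{t-2,\lceil t/2\rceil\}$ vertices.
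\item[(ii)] For $t\geq 4$, the $2$-fold subdivision of any linear $t$-uniform hypergraph $\cF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Claims \ref{cl:moments}--\ref{cl:embed} use the $H$-freeness of $G$ only to find a light $t$-set among any $h$ vertices of one class. So they still hold, and $|\Omega_m|\gtrsim n^k$. The last paragraph of Section 2 also still applies. It therefore suffices to find an $n^{-o(1)}$ proportion of all tuples in which every edge has the required number of common neighbors.

For (i), choose $k$ random $r$-tuples from $U$. By Jensen's inequality, applied once in each coordinate, all their transversals lie in $\Omega_m$ with probability at least $(|\Omega_m|/n^k)^{r^k}\gtrsim 1$.

For (ii), we require a second common neighbor for one edge $S$ at a time. As $\cF$ is linear, once $x_{-S}$ is fixed, the conditions on the other edges restrict $x_S$ to a product set $A=A_1\times\dots\times A_t$. The function $F_1$, given by $\omega=1$, counts common neighbors. So we need to show that if $\langle F_1,\one_A\rangle\gtrsim 1$, then $A\cap\{F_1\geq 2\}$ has measure $\gtrsim 1$.

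Let $R_i=g^T(\one_{A_i}g)$ and $\widetilde R_i=g_*^T(\one_{A_i}g_*)$. Since $\kappa(4,2)=O(1)$, Lemmas \ref{lem:schur} and \ref{lem:gap} show that $\|g-g_*\|_{S_4}$ is negligible. Hence so is $\|R_i-\widetilde R_i\|_2$. As $0\preceq\widetilde R_i\preceq Q_*$, we have $\|\widetilde R_i\|_{2k}\lesssim 1$. By Claim \ref{cl:replace},
\[
\E\prod_i\widetilde R_i=\langle\widetilde F_1^2,\one_A\rangle\geq\langle\widetilde F_1,\one_A\rangle^2\gtrsim 1.
\]
By Cauchy--Schwarz and Markov's inequality, there are thus $\gtrsim n^2$ pairs $v\neq v'$ at which all $|\widetilde R_i|$ are $\gtrsim 1$. At all but a negligible proportion of these pairs, all $R_i$ are $\gtrsim 1$ too. Therefore
\[
\langle F_1(F_1-1),\one_A\rangle=n^{-2}\sum_{v\neq v'}\prod_iR_i(v,v')\gtrsim 1.
\]
Since $\|F_1\|_4^4=\kappa(t,4)=O(1)$, Cauchy--Schwarz finishes the proof.
\end{proof}

To prove Conjecture \ref{conj} in full, one has to treat the $(t-1)$-fold subdivision of $K_k^{(t)}$, where two distinct edges can share $t-1$ vertices. Our restriction on intersections comes from Claim \ref{cl:inherit}. Each step of its induction fixes two more vertices of $U$, while Claim \ref{cl:moments} controls only $t$ of them. We do not know how to avoid this, even for the ordinary subdivision of $K_k^{(3)}$ with $k$ large. It would also be interesting to obtain a good explicit value of $\mu$, as our argument does not provide one.

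\end{document}
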